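\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lthm}{Theorem}
\newtheorem{llem}[lthm]{Lemma}
\renewcommand{\thelthm}{A\arabic{lthm}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GG}{\mathscr G}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}

\title[Bloch angles and the Sturm spectrum]
{Bloch angles and the dimensions of the spectrum of Schr\"odinger operators with Sturm potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be the spectrum of the Schr\"odinger operator with Sturm potential of frequency $\alpha$ and coupling $V$. For $\alpha$ of bounded type and large $V$, Fan, Liu and Wen constructed Gibbs-like measures on $\Sigma$ and showed that
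$$\dim_H\Sigma=s_*,\qquad \overline{\dim}_B\Sigma=s^*,$$
the lower and upper pre-dimensions. We give a short proof, based on an explicit equation between the Bloch angles of three nested bands. It needs only $V>4$, and it yields the two formulas for every irrational $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

A standard model of a one-dimensional quasicrystal is the operator
$$(H_{\alpha,V}y)_n=y_{n-1}+y_{n+1}+V\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,y_n$$
on $\ell^2(\mathbb Z)$, where $\alpha=[0;a_1,a_2,\dots]$ is irrational and $V>0$. Its spectrum $\Sigma$ does not depend on $\omega$. Bellissard, Iochum, Scoppola and Testard (\cite{BIST}, 1989) showed that $\Sigma$ is a Cantor set of zero length.

For $V>4$, Raymond \cite{R} described nested coverings of $\Sigma$ by bands of periodic operators. Liu and Wen (\cite{LW}, 2004) estimated the lengths of these bands for $V>20$. The coverings define two pre-dimensions $s_*\le s^*$ (see \S2), and Liu, Peyri\`ere and Wen (\cite{LPW}, 2007) obtained $\dim_H\Sigma\le s_*$ and $\overline{\dim}_B\Sigma\ge s^*$. Equality was then established as follows.

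\begin{lthm}\label{known}
The formulas $\dim_H\Sigma=s_*$ and $\overline{\dim}_B\Sigma=s^*$ hold

{\rm(1)} if $(a_k)$ is bounded and $V$ is large enough {\rm(Fan, Liu and Wen \cite{FLW})};

{\rm(2)} for every irrational $\alpha$, if $V\ge24$ {\rm(Liu, Qu and Wen \cite{LQW})}.
\end{lthm}

Both proofs follow the scheme of Ma, Rao and Wen \cite{MRW}: bounded variation, then bounded covariation, then a Gibbs-like measure. They start from estimates for Chebyshev polynomials near their zeros, and treat variation and covariation by separate inductions. The proof of (2) also has to truncate the Cantor set. Later work, such as \cite{CQ}, relies on these results and keeps the hypothesis $V\ge24$.

Here we prove both formulas for all irrational $\alpha$ and all $V>4$, together with bounded variation, bounded covariation and the Gibbs-like measures of \cite{FLW}. Write the trace that defines a band as $\pm2\cos\theta$. The angles of three nested bands turn out to satisfy
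$$n_i\theta_i\pm G(\theta_i,\theta_{i-1})+G(\theta_i,\theta_{i+1})=l_i\pi,$$
where $n_i\ge2$ and $l_i$ are integers and $G$ is one elementary function with derivatives at most $2/V$. Subtracting two solutions and summing over $i$ shows that they lie at bounded $\ell^1$ distance. This gives variation and covariation at once, with no Chebyshev estimates and with constants independent of $\alpha$. The dimensions then follow from H\"older's inequality, without truncation. From the spectral theory we quote only the combinatorial description of the bands; every metric estimate is proved below.

Several ideas are borrowed. Ladders, and their comparison by a three-term inequality, come from \cite{FLW}. The $3\times3$ matrices that record band types appear in \cite{LPW}. The one-sided Gibbs estimate for unbounded $(a_k)$, and the use of concavity for the box dimension, are in \cite{LQW}. It is classical that the trace recursion is a rotation of an ellipse; see Goldman \cite{G}. Reading a recurrence as an equation for its middle term is the viewpoint of the anti-integrable limit of Aubry and Abramovici \cite{AA}.

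Section 2 recalls the bands, derives the angle equation and states the results. Section 3 proves them.

\section{Spectral structure}

Fix $V>4$ and an irrational $\alpha\in(0,1)$. The transfer matrices are
$$M_{-1}=\begin{pmatrix}1&-V\\0&1\end{pmatrix},\qquad
M_0=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad
M_{k+1}=M_{k-1}M_k^{a_{k+1}}.$$
For $k\ge0$ and $p\ge-1$ put $t_{(k,p)}=\tr (M_{k-1}M_k^p)$ and $\sigma_{(k,p)}=\{x\in\mathbb R:|t_{(k,p)}(x)|\le2\}$. We use the following standard facts \cite{BIST,R}.

\begin{itemize}
\item[(A)] \emph{Trace identities.} For $p\ge0$ we have $t_{(k,p+1)}=t_{(k+1,0)}t_{(k,p)}-t_{(k,p-1)}$. With $a=a_{k+1}$,
$$t_{(k+1,-1)}=t_{(k,a-1)},\qquad t_{(k+2,0)}=t_{(k,a)},\qquad t_{(k+1,1)}=t_{(k,a+1)}.$$
\item[(B)] \emph{Bands.} The components of $\sigma_{(k,p)}$ are called bands. Unless $t_{(k,p)}$ is the constant $2$, it maps each band bijectively onto $[-2,2]$. It is called the generating polynomial of the band.
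\end{itemize}

\begin{defi}[\cite{R,LW}]
A band has type
\begin{itemize}
\item $(k,\I)$ if it is a band of $\sigma_{(k,1)}$ and lies in $\sigma_{(k,0)}$;
\item $(k,\II)$ if it is a band of $\sigma_{(k+1,0)}$ and lies in $\sigma_{(k,-1)}$;
\item $(k,\III)$ if it is a band of $\sigma_{(k+1,0)}$ and lies in $\sigma_{(k,0)}$.
\end{itemize}
These are the \emph{generating bands of order $k$}, and $\GG_k$ is their collection.
\end{defi}

Thus $\GG_0$ consists of $[V-2,V+2]$, of type I, and $[-2,2]$, of type III. The next lemma is due to Raymond; see also \cite{LW} and the review \cite{BBBRT}.

\begin{llem}[\cite{R}]\label{ray}
The bands in $\GG_k$ are disjoint, each band in $\GG_{k+1}$ lies in one of them (its parent), and $\Sigma=\bigcap_k\bigcup_{B\in\GG_k}B$. With $a=a_{k+1}$, the children of $B\in\GG_k$ are:
\begin{itemize}
\item one band of type {\rm II}, if $B$ has type {\rm I};
\item $a+1$ bands of type {\rm I} and $a$ of type {\rm III}, if $B$ has type {\rm II};
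\item $a$ bands of type {\rm I} and $a-1$ of type {\rm III}, if $B$ has type {\rm III}.
\end{itemize}
\end{llem}

In particular each generating band meets $\Sigma$, and all three types occur in every order $k\ge2$. As in \cite{LQW}, the \emph{index} of a band is its position, from left to right, among the children of its parent that have its type.

Attach to each generating band a triple $(g,h,z)$, with $h$ its generating polynomial:
$$\begin{array}{ll}
(k,\I):&(t_{(k,0)},\ t_{(k,1)},\ t_{(k+1,0)}),\\
(k,\II):&(t_{(k,-1)},\ t_{(k+1,0)},\ t_{(k,0)}),\\
(k,\III):&(t_{(k,0)},\ t_{(k+1,0)},\ t_{(k,1)}).
\end{array}$$
For any triple set $t_0=g$, $t_1=z$ and $t_{j+1}=ht_j-t_{j-1}$. A \emph{step of size $n\ge2$} replaces $(g,h,z)$ by $(h,t_n,t_{n-1})$ (\emph{first kind}) or by $(h,t_n,t_{n+1})$ (\emph{second kind}). By (A), the triple of a child is obtained from that of its parent in $\GG_k$ as follows, where $a=a_{k+1}$:
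\begin{equation}\label{table}
\begin{array}{ll}
\II\to\I,\ \ \III\to\I:&\text{one step of the first kind, of size $a+2$, resp.\ $a+1$;}\\
\II\to\III,\ \ \III\to\III:&\text{one step of the second kind, of size $a+1$, resp.\ $a$;}\\
\I\to\II:&\text{$a-1$ steps of the first kind, of size $2$.}
\end{array}
\end{equation}
Indeed, $t_j=t_{(k,j-1)}$ for type II and $t_j=t_{(k,j)}$ for type III. In the last line the successive triples are $(t_{(k,p-1)},t_{(k,p)},t_{(k+1,0)})$ for $p=1,\dots,a$.

Both triples of order $0$ satisfy
\begin{equation}\label{fricke}
g^2+h^2+z^2-ghz-4=V^2.
\end{equation}
This relation is preserved by steps, and by changing the signs of two entries. Such a sign change multiplies $t_j$ by $-1$ or by $\pm(-1)^j$. Hence it alters the result of a step only in the signs of two entries.

\begin{defi}
A \emph{rung} is a compact interval $J$ with a triple of polynomials satisfying \eqref{fricke} such that, after changing two signs if necessary,
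$$g=2\eps\cos f(\theta),\qquad h=2\cos\theta,\qquad z>0\qquad\text{on }J.$$
Here the \emph{angle} $\theta:J\to[0,\pi]$ is an increasing homeomorphism, the \emph{sign} $\eps$ is $\pm1$, and $f:[0,\pi]\to[0,\pi]$ is smooth with $0\le f'\le1$.
\end{defi}

The two bands of order $0$ are rungs with $f\equiv\pi$. For type I use $(-2,V-x,x)$ and $\eps=1$. For type III use $(2,-x,V-x)$ and $\eps=-1$.

Put $\kappa=2/V<1/2$ and
$$G(\theta,\psi)=\arcsin\frac{2\sin\theta\cos\psi}{\sqrt{V^2+4\sin^2\theta}},\qquad
Q(\theta,\psi)=\sqrt{V^2+4\sin^2\theta\sin^2\psi}.$$
The function $G$ is smooth, $\tan G=2\sin\theta\cos\psi/Q$, and its partial derivatives are
$$G_1=\frac{2\cos\theta\cos\psi}{Q}\cdot\frac{V^2}{V^2+4\sin^2\theta},\qquad
G_2=-\frac{2\sin\theta\sin\psi}{Q}.$$
Since $Q\ge V$, on $[0,\pi]^2$ we have
\begin{equation}\label{G}
|G|\le\kappa\sin\theta,\qquad |G_1|+|G_2|\le\kappa .
\end{equation}

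\begin{prop}[Angle equation]\label{step}
Let $J$ be a rung and $1\le l\le n-1$. For $\psi\in[0,\pi]$ the equation
\begin{equation}\label{angle}
n\theta+\eps G(\theta,f(\theta))+G(\theta,\psi)=l\pi
\end{equation}
has a unique solution $\theta=F_l(\psi)\in(0,\pi)$. The sets $J^l=\{x\in J:\theta(x)\in F_l([0,\pi])\}$ are disjoint intervals, and $J^1,\dots,J^{n-1}$ run from left to right. With the triple produced by a step of size $n$, each $J^l$ is a rung. Its angle is $\psi$, its function is $F_l$, and its sign is $1$ for a step of the first kind and $-1$ for a step of the second kind.
\end{prop}

\begin{proof}
As $\theta$ goes from $0$ to $\pi$, the left side of \eqref{angle} goes from $0$ to $n\pi$. By \eqref{G} its $\theta$-derivative $D$ satisfies $|D-n|\le2\kappa<1$. So $F_l$ is well defined and smooth, and $F_l'=-G_2/D$ lies in $(0,\kappa]$ for $0<\psi<\pi$. The function $n\theta+\eps G(\theta,f(\theta))$ is increasing, and on $J^l$ it is within $1/2$ of $l\pi$. This gives the ordering of the $J^l$.

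Normalize the signs of $(g,h,z)$ as in the definition of a rung. For $0<\theta<\pi$ let $R=\sqrt{4+V^2/\sin^2\theta}$, so that $R\sin G(\theta,\psi)=2\cos\psi$. Then $g=R\sin\varphi$ with $\varphi=\eps G(\theta,f(\theta))$, and \eqref{fricke} reads
$$(z-g\cos\theta)^2=V^2+(4-g^2)\sin^2\theta=(R\cos\varphi\sin\theta)^2 .$$
Since $z>0$ and $|g\cos\theta|<V$, the positive root must be taken. Thus $z=R\sin(\theta+\varphi)$, and the recursion gives
$$t_j=R\sin(j\theta+\varphi)\qquad(j\ge0).$$
On $J^l$ we have $n\theta+\varphi=l\pi-G$, where $G=G(\theta,\psi)$. Hence
$$(-1)^{l+1}t_n=2\cos\psi,\qquad (-1)^{l+1}t_{n\mp1}=\pm R\sin(\theta\pm G).$$
The last sine is positive, because $|G|<\sin\theta\le\min\{\theta,\pi-\theta\}$. Multiply the last two entries of $(h,t_n,t_{n\mp1})$ by $(-1)^{l+1}$. For the second kind, also change the signs of the first and last entries. The triple becomes $(\pm2\cos F_l(\psi),\,2\cos\psi,\,R\sin(\theta\pm G))$, as required.
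\end{proof}

Now start at order $0$ and apply Proposition \ref{step} along \eqref{table}. By (B), each interval obtained is a full band of the middle entry of its triple, and the first entry lies in $[-2,2]$ on it. So the intervals produced by a line of \eqref{table} are children of the stated type. Their number agrees with Lemma \ref{ray}, so all children arise in this way. We conclude that \emph{every generating band is a rung, its sign is $-1$ exactly for type {\rm III}, and the integer $l$ in a step from type {\rm II} or {\rm III} is the index of the child.} In the steps from type I to type II, $(n,l,\eps)=(2,1,1)$.

A \emph{ladder} is a chain of rungs $J_0\supset\dots\supset J_L$, each obtained from the preceding one by Proposition \ref{step}. Write $h_i,\theta_i,f_i,\eps_i$ for the data of $J_i$, and $n_i,l_i$ for those of the step from $J_i$ to $J_{i+1}$. The \emph{code} of the ladder is $(n_i,l_i,\eps_i)_{0\le i<L}$. A band of given order is joined to any of its descendants by a ladder, whose code depends only on the types and indices along the way.

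At a point of $J_L$ put $\theta_{-1}=f_0(\theta_0)$ and $u_i=f_i'(\theta_i)\in[0,1]$. Since $\theta_{i-1}=f_i(\theta_i)$, equation \eqref{angle} and its derivative give, for $0\le i<L$,
\begin{gather}
n_i\theta_i+\eps_iG(\theta_i,\theta_{i-1})+G(\theta_i,\theta_{i+1})=l_i\pi,\label{e1}\\
u_{i+1}=-G_2(\theta_i,\theta_{i+1})/D_i,\label{e2}
\end{gather}
where
\begin{equation}\label{D}
D_i=n_i+\eps_iG_1(\theta_i,\theta_{i-1})+\eps_iG_2(\theta_i,\theta_{i-1})u_i+G_1(\theta_i,\theta_{i+1}).
\end{equation}
By \eqref{G},
\begin{equation}\label{loc}
|D_i-n_i|<1,\qquad |n_i\theta_i-l_i\pi|<1 .
\end{equation}
Differentiating $h_i=\pm2\cos\theta_i$ and using \eqref{e2}, we find
\begin{equation}\label{w}
|h_i'|=w_i\,|h_{i+1}'|,\qquad
w_i=\frac{2\sin^2\theta_i}{Q(\theta_i,\theta_{i+1})\,D_i}\in(0,\tfrac12).
\end{equation}
(This is computed in the interior of $J_L$ and extends to its endpoints by continuity.)

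In order $0$ we have $|h'|=1$. The ladder from order $0$ to a band of order $k$ has at least $\lfloor k/2\rfloor$ steps, since type I never occurs twice in a row. Therefore
\begin{equation}\label{diam}
d_k:=\max_{B\in\GG_k}|B|\le 8\cdot2^{-k/2}.
\end{equation}
Put $b_k(\beta)=\sum_{B\in\GG_k}|B|^\beta$. For large $k$ there is a unique $s_k>0$ with $b_k(s_k)=1$. The \emph{pre-dimensions} are $s_*=\liminf s_k$ and $s^*=\limsup s_k$.

We can now state the results. They hold for all $V>4$ and all irrational $\alpha$.

\begin{thm}[Bounded variation and distortion]\label{bvar}
There is $\xi=\xi(V)$ such that, for every generating band $B$ with generating polynomial $h$ and all $x,y\in B$,
$$\xi^{-1}\le|h'(x)/h'(y)|\le\xi,\qquad \xi^{-1}\le|h'(x)|\,|B|\le\xi .$$
\end{thm}

\begin{thm}[Bounded covariation]\label{bco}
There is $\eta=\eta(V)$ with the following property. Let $B_m\subset\dots\subset B_k$ and $\tilde B_m\subset\dots\subset\tilde B_k$, with $B_j,\tilde B_j\in\GG_j$. If $B_j$ and $\tilde B_j$ have equal types for $k\le j\le m$ and equal indices for $k<j\le m$, then
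$$\eta^{-1}\le\frac{|B_m|/|B_k|}{|\tilde B_m|/|\tilde B_k|}\le\eta .$$
\end{thm}

\begin{thm}[Gibbs-like measures]\label{gibbs}
For each $\beta>0$ there are a probability measure $\mu_\beta$ on $\Sigma$ and a constant $\zeta$ such that
$$\mu_\beta(B)\le\zeta\,|B|^\beta/b_k(\beta)\qquad(k\ge0,\ B\in\GG_k).$$
If $(a_k)$ is bounded, then also $\mu_\beta(B)\ge\zeta^{-1}|B|^\beta/b_k(\beta)$.
\end{thm}

\begin{thm}\label{dim}
$\dim_H\Sigma=s_*$ and $\overline{\dim}_B\Sigma=s^*$.
\end{thm}

\section{Bounded variation, bounded covariation, Gibbs measure and dimensions}

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Until the end of the proof of Theorem \ref{bco}, constants depend only on $V$.

\begin{prop}\label{comp}
Take two ladders with the same code, and any point in the last rung of each. Then $\prod_{i<L}w_i\asymp\prod_{i<L}\tilde w_i$, where tildes refer to the second ladder.
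\end{prop}

\begin{proof}
Put $\delta_i=|\theta_i-\tilde\theta_i|\le\pi$. Subtracting the two equations \eqref{e1} and using \eqref{G} gives
$$n_i\delta_i\le\kappa(\delta_{i-1}+2\delta_i+\delta_{i+1})\qquad(0\le i<L).$$
Let $S=\sum_{0\le i<L}n_i\delta_i$. Since $n_i\ge2$, summation gives $S\le2\kappa S+2\kappa\pi$, so
$$S\le\pi/(1-2\kappa).$$
In particular the numbers $\Delta_i=\delta_{i-1}+\delta_i+\delta_{i+1}$, $0\le i<L$, have bounded sum.

Put $v_i=|u_i-\tilde u_i|\le1$. The functions $G_1,G_2$ are Lipschitz and $D_i,\tilde D_i\ge1$. So \eqref{D} and \eqref{e2} give
$$|D_i-\tilde D_i|\le\kappa v_i+C\Delta_i,\qquad v_{i+1}\le\kappa^2v_i+C\Delta_i .$$
Summing the second inequality shows that $\sum v_i$ is bounded.

By \eqref{loc}, $\theta_i$ and $\tilde\theta_i$ lie in $[2/n_i,\pi-2/n_i]$, where $|(\log\sin)'|\le n_i/2$. As $\log Q$ is Lipschitz, \eqref{w} gives
$$|\log w_i-\log\tilde w_i|\le n_i\delta_i+v_i+C\Delta_i .$$
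The right side has bounded sum.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bvar} and \ref{bco}]
Along the ladder from order $0$ to $B$ we have $|h'|^{-1}=\prod w_i$. Proposition \ref{comp}, applied to two points of this one ladder, gives $|h'(x)|\asymp|h'(y)|$. By the mean value theorem $|h'(y)|\,|B|=4$ for some $y\in B$. This proves Theorem \ref{bvar}.

Consequently, if $B'$ is a descendant of $B$, then at any point of $B'$
\begin{equation}\label{ratio}
|B'|/|B|\asymp\prod w_i,
\end{equation}
the product being taken along the ladder from $B$ to $B'$. In Theorem \ref{bco} the two ladders have the same code, so Proposition \ref{comp} applies again.
\end{proof}

From now on $\beta>0$ is fixed, $b_k=b_k(\beta)$, and constants may also depend on $\alpha$ and $\beta$. Put $A_k=a_{k+1}^{1-\beta}$.

\begin{prop}\label{sum}
For $B\in\GG_k$ and $m\ge k$ let $b_m(B)$ be the sum of $|B'|^\beta$ over the bands $B'\in\GG_m$ contained in $B$. For $k\ge3$ and $m\ge k+5$,
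\begin{equation}\label{two}
b_{k+1}\asymp A_kb_k,\qquad \frac{b_m(B)}{b_m}\lesssim\frac{|B|^\beta}{b_k}.
\end{equation}
If $(a_k)$ is bounded, the second relation holds with $\asymp$.
\end{prop}

\begin{proof}
For $B$ of type $(k,T)$, the sum of $(|B'|/|B|)^\beta$ over the children of type $T'$ is comparable to the $(T,T')$ entry of
$$P_k=\begin{pmatrix}0&\rho_k&0\\A_k&0&A_k\\A_k&0&e_kA_k\end{pmatrix}.$$
Here $e_k=0$ if $a_{k+1}=1$ and $e_k=1$ otherwise, and $\rho_k$ is the value of $(|B'|/|B|)^\beta$ for one chosen band $B$ of type $(k,\I)$ and its child $B'$.

The first row is Theorem \ref{bco}. For the other rows, \eqref{loc} and \eqref{w} show that a step of size $n$ has $w\asymp n^{-1}\sin^2\theta$. Moreover $\sin\theta>1/2$ when $n/3\le l\le2n/3$, which holds for at least $n/5$ values of $l$. So the sum of $w^\beta$ over $l$ is comparable to $n^{1-\beta}$, and \eqref{table} and \eqref{ratio} give the entries. Finally, the ladder from type I to type II has $a_{k+1}-1$ steps, each with $1\lesssim w<1/2$. Hence $\rho_k\lesssim2^{-\beta a_{k+1}}\lesssim A_k$. Also $\rho_k=1$ if $a_{k+1}=1$, and $\rho_k\asymp1$ if $(a_k)$ is bounded.

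Fix $m$. Let $X_k^T$ be the sum of $|B|^\beta$ over the bands of type $(k,T)$. For $2\le k\le m$, let $Y_k^T$ be the value of $b_m(B)/|B|^\beta$ for one such band. By Theorem \ref{bco}, any other choice of $B$ gives a comparable value. Regard $X_k$ as a row and $Y_k$ as a column. Then, entrywise,
\begin{equation}\label{XY}
X_{k+1}\asymp X_kP_k,\qquad Y_k\asymp P_kY_{k+1},\qquad b_m\asymp X_kY_k .
\end{equation}
The second relation in \eqref{two} says that $b_m\gtrsim b_kY_k^T$ for each $T$.

\emph{Bounded $(a_k)$.} The nonzero entries of $P_k$ are $\asymp1$, so $b_{k+1}\asymp b_k$. The transitions $\I\to\II$, $\II\to\I$, $\II\to\III$, $\III\to\I$ are always present, and they join any two types by a path of length exactly $5$. So all entries of $P_k\cdots P_{k+4}$ are $\asymp1$, and the three entries of $Y_k$ are comparable. Thus $b_m\asymp b_kY_k^T$, which finishes this case.

\emph{Arbitrary $(a_k)$.} Let $x$ be a nonnegative row and $x'\asymp xP_j$. Dropping the subscript $j$, this means
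$$x_1'\asymp A(x_2+x_3),\qquad x_2'\asymp\rho x_1,\qquad x_3'\asymp A(x_2+ex_3).$$
We make three observations.
\begin{itemize}
\item Always $x_3'\lesssim x_1'$.
\item If $x_3\lesssim x_1$, then $x_1'\lesssim x_2'+x_3'$. Indeed, either $e=1$ and $x_1'\asymp x_3'$, or $A=\rho=1$.
\item If $x_1\lesssim x_2+x_3$, then $x_2'\lesssim x_1'$, because $\rho\lesssim A$.
\end{itemize}
So after any three such multiplications the first entry is comparable to the sum of the other two. By \eqref{XY}, the row $(Y^\II_k,Y^\I_k,Y^\III_k)$ obeys the same recursion as $X_k$, with $k$ decreasing. Therefore
$$X_k^\I\asymp X_k^\II+X_k^\III\asymp b_k,\qquad Y_k^\II\asymp Y_k^\I+Y_k^\III .$$
It follows that $b_{k+1}\asymp X^\I_{k+1}\asymp A_kb_k$, and that for each $T$
$$b_m\gtrsim X_k^\I Y_k^\I+(X_k^\II+X_k^\III)Y_k^\III\asymp b_k(Y_k^\I+Y_k^\III)\gtrsim b_kY_k^T.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
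Put the mass $|B'|^\beta/b_m$ at one point of each $B'\in\GG_m$, and let $\mu_\beta$ be a weak limit of these measures along a subsequence. It is carried by $\Sigma$. The bands of $\GG_k$ are disjoint compact sets that carry all these measures for $m\ge k$. Hence $\mu_\beta(B)=\lim b_m(B)/b_m$ along the subsequence, and Proposition \ref{sum} gives the theorem for $k\ge3$. There are only finitely many bands of lower order, and each contains a band of order $3$, so enlarging $\zeta$ covers them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
For large $k$ we have $b_k(\beta)\ge d_k^{\beta-s_k}$ if $\beta\le s_k$, and $b_k(\beta)\le d_k^{\beta-s_k}$ if $\beta\ge s_k$. So \eqref{diam} gives
\begin{equation}\label{series}
\sum_k b_k(\beta)^{-1}<\infty\quad(\beta<s_*),\qquad\sum_k b_k(\beta)<\infty\quad(\beta>s^*).
\end{equation}
After a change of constants, $b_{k+1}\asymp A_kb_k$ holds for all $k\ge0$. A band of order $k$ has at most $3a_{k+1}$ children. Let $N(r)$ be the least number of intervals of length $r$ that cover $\Sigma$.

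\emph{$s^*\le\overline{\dim}_B\Sigma$.} Let $\overline{\dim}_B\Sigma<\gamma<\beta$. An interval of length $r$ meets at most two bands of $\GG_k$ longer than $r$, and every band meets $\Sigma$. So for $r\le4$ there are at most $2N(r)\le C_\gamma r^{-\gamma}$ such bands. Grouping the bands dyadically by length gives $b_k(\beta)\le C'_\gamma d_k^{\beta-\gamma}\to0$. Hence $s^*\le\beta$, which proves the inequality. In particular $s^*\le1$.

\emph{$\overline{\dim}_B\Sigma\le s^*$.} We may assume $s^*<1$. Let $s^*<\beta<1$ and $r<4$. Each point of $\Sigma$ lies in a band of length at most $r$ whose parent is longer than $r$. For such a parent $B\in\GG_k$, the children of length at most $r$ can be covered by at most
$$\min\{3a_{k+1},\,2|B|/r\}\le(3a_{k+1})^{1-\beta}(2|B|/r)^\beta$$
intervals of length $r$. By \eqref{series},
$$N(r)\lesssim r^{-\beta}\sum_kA_kb_k\asymp r^{-\beta}\sum_kb_{k+1}\lesssim r^{-\beta}.$$

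\emph{$\dim_H\Sigma\le s_*$.} If $\beta>s_*$, then $b_k(\beta)\le1$ for infinitely many $k$. The $\GG_k$ cover $\Sigma$ and $d_k\to0$, so $\dim_H\Sigma\le\beta$.

\emph{$\dim_H\Sigma\ge s_*$.} Let $0<\beta<s_*$, so that $\beta<1$. Let $U$ be an open interval with $|U|<4$. Each point of $\Sigma\cap U$ lies in a band that is contained in $U$ while its parent is not. That parent contains an endpoint of $U$. So there are at most $6a_{k+1}$ such bands $B'$ of order $k+1$, and their total length is at most $|U|$. By H\"older's inequality they satisfy $\sum|B'|^\beta\le(6a_{k+1})^{1-\beta}|U|^\beta$. Theorem \ref{gibbs} and \eqref{series} now give
$$\mu_\beta(U)\lesssim|U|^\beta\sum_k\frac{A_k}{b_{k+1}}\asymp|U|^\beta\sum_k\frac1{b_k}\lesssim|U|^\beta .$$
By the mass distribution principle, $\dim_H\Sigma\ge\beta$.
\end{proof}

\end{document}
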